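# Robust Implementation and Iterated Admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the social choice functions that finite static mechanisms implement in iteratively admissible strategies when values are interdependent and beliefs are unrestricted. With excludable goods, a function is virtually implementable if and only if it is ex post incentive compatible and *cautiously measurable*. If the function is also individually rational, the same conditions characterize exact implementation. Cautious measurability can be checked in polynomial time. It holds automatically for generic preferences and for valuations that increase in the agent's own type, however strong the interdependence. With money and ordered types, ex post incentive compatibility alone characterizes virtual implementation, even under arbitrary externalities. Hence the impossibility theorem of Bergemann and Morris (2009) does not extend from strict to weak dominance.

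## 1. Introduction

An ex post incentive compatible mechanism has a truthful equilibrium whatever the agents believe about each other. It may also have many other equilibria. Robust implementation asks when a designer who knows nothing about beliefs can exclude all unwanted behavior.

For iterated *strict* dominance, Bergemann and Morris (2009, henceforth BM) gave a complete answer. A social choice function is virtually implementable by finite mechanisms if and only if it is ex post incentive compatible and robustly measurable. The second condition is severe. Suppose that $n$ bidders have types in a grid containing $0$ and $1$, and that bidder $i$ values an object at $\theta_i+\gamma\sum_{j\ne i}\theta_j$. If $\gamma\ge 1/(n-1)$, only constant functions are robustly measurable.

We study the same problem for iterated *weak* dominance, or *iterated admissibility* (henceforth IA). For this concept, Chung and Ely (2001) showed that the generalized Vickrey auction is dominance solvable under single crossing with two bidders, but need not be with more. In discussing weak dominance, Bergemann and Morris (2007) suggest that their negative results carry over. They also conjecture that the exact implementation argument of Abreu and Matsushima (1994) has a belief-free counterpart.[^1] To our knowledge, no necessary and sufficient condition has been available.

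[^1]: We paraphrase these remarks from memory and have not compared their wording across the successive versions of that paper. None of our proofs depends on them.

**Our contribution.** We give such a condition for excludable goods, a class that includes auctions and assignment problems with or without money. Theorem 1 shows that virtual implementation in IA is equivalent to ex post incentive compatibility together with **cautious measurability**. For individually rational functions, so is exact implementation. The theorem needs no genericity, no strict incentives and no bound on interdependence. One consequence is an exactly efficient, dominance solvable auction for any number of bidders under single crossing alone (Corollary 3).

Theorem 2 allows arbitrary externalities, as with a public good. If there is money and types are ordered, every strictly ex post incentive compatible function is exactly implementable in four rounds of elimination. Every ex post incentive compatible function is then virtually implementable.

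The contrast with strict dominance has a simple source. Under strict dominance, an agent may be certain that the others send messages that reveal nothing. A cautious agent must give some weight to every surviving message, including one that only certain types could send. Conditional on that message, she knows something about the others' types. A choice that affects her payoff only in that contingency is therefore disciplined by weak dominance. The designer can use this choice as a reliable report, even though the revealing message is eventually eliminated.

**Related literature.** The strongest belief-free positive result that we know is due to Müller (2016). He uses dynamic mechanisms and strong rationalizability, and gives a sufficient condition, satisfied by generic valuations, for virtual implementation in private consumption environments. Battigalli and Catonini (2025) show that such implementation is robust to restrictions on initial beliefs about types. We prove that our two conditions are *necessary* for Müller's notion (Proposition 2). With excludable goods, static mechanisms under IA thus virtually implement everything that dynamic mechanisms do under strong rationalizability, and sometimes more. Artemov, Kunimoto and Serrano (2013) and Ollár and Penta (2017) take a different route and restrict beliefs.

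Our constructions borrow several devices. Checking consequential reports against preliminary ones comes from Abreu and Matsushima (1992, 1994). Bets on the others' reports come from Crémer and McLean (1988). That an unused option can drive iterated weak dominance is familiar from Ben-Porath and Dekel (1992). Our order on types is a simulation preorder in the style of Milner (1971). Lemma 1 adapts to payoff types the description of IA by lexicographic beliefs with nested supports; see Stahl (1995), Brandenburger, Friedenberg and Keisler (2008, Lemma E.1), and Catonini and De Vito (2023, proof of Lemma 1).

**Structure of the paper.** Section 2 sets up the model. Section 3 defines cautious measurability and proves necessity. Section 4 treats excludable goods, and Section 5 treats externalities. Section 6 discusses forward induction and the scope of the results. The appendices contain the remaining proofs.

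## 2. Mechanisms and iterated admissibility

The agents are $I=\{1,\dots,n\}$, with $n\ge2$, and we read $i+1$ modulo $n$. Agent $i$ has a finite set $\Theta_i$ of payoff types. There is a finite set $X$ of outcomes. At state $\theta\in\Theta:=\prod_i\Theta_i$, agent $i$ ranks lotteries by the expectation of $u_i(x,\theta)$.

We assume that each agent $i$ strictly prefers some lottery $z_i$ to some lottery $z_i'$ at every state. A unit of money is an example. State-by-state positive affine transformations of utility affect neither weak dominance nor ex post incentives. So we normalize
$$u_i(z_i,\theta)=1,\qquad u_i(z_i',\theta)=0\qquad\text{for all }\theta,$$
and write $U_i(\theta):=(u_i(x,\theta))_{x\in X}$.

A **mechanism** consists of finite message sets $(M_i)_{i\in I}$ and a map $g:\prod_iM_i\to\Delta(X)$.

**Definition 1.** Let $S_i^0(\theta_i):=M_i$. Given the sets $S_j^k(\theta_j)$, let
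$$S_{-i}^k:=\{(\theta_{-i},m_{-i}):m_j\in S_j^k(\theta_j)\text{ for all }j\ne i\}.$$
The set $S_i^{k+1}(\theta_i)$ consists of the messages in $S_i^k(\theta_i)$ that are not weakly dominated on $S_{-i}^k$, for type $\theta_i$, by a mixture over $S_i^k(\theta_i)$. Messages in $S_i^\infty(\theta_i):=\bigcap_kS_i^k(\theta_i)$ are **iteratively admissible** for $\theta_i$.

These sets are non-empty and eventually constant. We write $S^k(\theta):=\prod_iS_i^k(\theta_i)$.

**Definition 2.** A social choice function $f:\Theta\to\Delta(X)$ is

- **exactly implementable** if some mechanism has $g(m)=f(\theta)$ for all $\theta$ and all $m\in S^\infty(\theta)$;
- **virtually implementable** if, for every $\varepsilon>0$, some mechanism has $\|g(m)-f(\theta)\|\le\varepsilon$ for all such $\theta$ and $m$;
- **ex post incentive compatible (EPIC)** if $u_i(f(\theta),\theta)\ge u_i(f(t,\theta_{-i}),\theta)$ for all $i$, $\theta$ and $t\in\Theta_i$.

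It is **strictly EPIC** if the last inequality is strict whenever $t\neq\theta_i$.

A **belief** of agent $i$ is a probability on $\Theta_{-i}\times M_{-i}$. A **lexicographic best reply** to a finite list of beliefs maximizes the vector of expected payoffs in the lexicographic order. Best replies are always taken in the whole set $M_i$.

**Lemma 1.** *Fix a mechanism, a type $\theta_i$ and $k\ge0$.*

*(i) $m_i\in S_i^{k+1}(\theta_i)$ if and only if, for every $h\le k$, $m_i$ is a best reply to some belief with support $S_{-i}^h$.*

*(ii) Let $\nu$ have support contained in $S_{-i}^k$, and let $\mu^h$ have support $S_{-i}^h$ for each $h\le k$. Every lexicographic best reply to $(\nu,\mu^k,\dots,\mu^0)$ belongs to $S_i^{k+1}(\theta_i)$.*

The proof is in Appendix A. We will often use two consequences.

**Remark 1.** A message that is weakly dominated on $S_{-i}^k$ by any mixture over $M_i$ is not in $S_i^{k+1}(\theta_i)$. Moreover, $S_i^{k+1}(\theta_i)$ contains a best reply to each point of $S_{-i}^k$.

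## 3. Mimicry and cautious measurability

### 3.1 The mimicry order

For $t\in\Theta_i$ and non-empty $\Psi\subseteq\Theta_{-i}$, let
$$P_i(t,\Psi):=\Big\{\sum_{\theta_{-i}\in\Psi}\lambda(\theta_{-i})U_i(t,\theta_{-i}):\lambda\in\Delta(\Psi)\text{ has full support}\Big\}.$$
These are the preferences that $t$ can hold when she deems possible exactly the profiles in $\Psi$. The set is the relative interior of a polytope.

Let $\preceq_i^0$ relate every pair of types of $i$. Given $(\preceq_j^l)_{j\in I}$, define
$$\uparrow^l\theta_{-i}:=\{\theta'_{-i}:\theta_j\preceq_j^l\theta_j'\text{ for all }j\ne i\},$$
$$t\preceq_i^{l+1}t'\iff P_i(t,\uparrow^l\theta_{-i})\subseteq P_i(t',\uparrow^l\theta_{-i})\ \text{ for all }\theta_{-i}.$$
Each of these relations is a preorder. Call $\Psi$ an **$l$-upper set** if $\uparrow^l\theta_{-i}\subseteq\Psi$ for all $\theta_{-i}\in\Psi$.

**Lemma 2.** *Let $\Psi$ be a non-empty $l$-upper set.*

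*(i) If $t\preceq_i^{l+1}t'$, then $P_i(t,\Psi)\subseteq P_i(t',\Psi)$.*

*(ii) If $P_i(t,\uparrow^l\theta_{-i})$ meets $P_i(t',\uparrow^l\theta_{-i})$ for all $\theta_{-i}$, then $P_i(t,\Psi)$ meets $P_i(t',\Psi)$.*

*Furthermore, $\preceq_i^{l+1}$ is contained in $\preceq_i^l$ for all $i$ and $l$.*

The proof is in Appendix A. Let $K$ be the first index at which no relation changes, so that $K\le\sum_i|\Theta_i|^2$. We drop the superscript $K$ and call $\preceq_i$ the **mimicry order**. Upper sets without an index refer to this order.

**Definition 3.** Types $t,t'\in\Theta_i$ are **cautiously inseparable**, written $t\sim_it'$, if
$$P_i(t,\uparrow\theta_{-i})\cap P_i(t',\uparrow\theta_{-i})\ne\emptyset\quad\text{for all }\theta_{-i}.$$
A function $f$ is **cautiously measurable** if $t\sim_it'$ implies $f(t,\cdot)=f(t',\cdot)$.

**Remark 2.** For rational data, these relations can be computed in time polynomial in the size of the utility tables. For finite sets $A$ and $B$, the inclusion $\operatorname{ri}\operatorname{conv}A\subseteq\operatorname{ri}\operatorname{conv}B$ holds if and only if $A\subseteq\operatorname{conv}B$ and the barycenter of $A$ lies in $\operatorname{ri}\operatorname{conv}B$ (Rockafellar 1970, Corollary 6.5.2). Hence all the required tests are linear programs.

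**Example 1.** There are two agents with types in $\{0,1\}$, one object, and money. We identify a preference with the agent's valuation $v_i$.

(a) Let $v_i=1+\theta_i+\gamma\theta_j$ with $\gamma>1$. The two types have the intervals $(1,1+\gamma)$ and $(2,2+\gamma)$. These overlap, but neither contains the other. So $\preceq_i^1$ is equality, and so is $\sim_i$.

(b) Let $v_1=1+|\theta_1-\theta_2|$ and $v_2=1+\theta_2$. The first step separates only the types of agent 2. The second separates those of agent 1.

(c) Let $v_1=v_2=1+|\theta_1-\theta_2|$. Every type has the interval $(1,2)$, and no step separates anything. Only constant functions are cautiously measurable. ◆

### 3.2 Necessity

**Proposition 1.** *In every mechanism:*

*(i) if $t\preceq_it'$, then $S_i^k(t)\subseteq S_i^k(t')$ for all $k$;*

*(ii) if $t\sim_it'$, then $S_i^\infty(t)\cap S_i^\infty(t')\ne\emptyset$.*

*Moreover, every virtually implementable function is EPIC and cautiously measurable.*

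**Proof.** Let $T^h(m_{-i}):=\{\theta_{-i}:(\theta_{-i},m_{-i})\in S_{-i}^h\}$. Under a belief with support $S_{-i}^h$, the payoff of type $t$ from $m_i$ is
$$\sum_{m_{-i}:\,T^h(m_{-i})\ne\emptyset}\alpha(m_{-i})\;g(m_i,m_{-i})\cdot w(m_{-i}),\tag{1}$$
where $\alpha$ is a strictly positive probability and $w(m_{-i})\in P_i(t,T^h(m_{-i}))$. Conversely, every such pair $(\alpha,w)$ comes from such a belief.

Suppose that (i) holds for all agents up to level $k$. Then every non-empty $T^h(m_{-i})$ with $h\le k$ is an upper set. If $t\preceq_it'$, Lemma 2(i) shows that each pair $(\alpha,w)$ available to $t$ is available to $t'$. Lemma 1(i) gives (i) at level $k+1$.

If $t\sim_it'$, Lemma 2(ii) provides, for each $h$, a pair $(\alpha,w)$ available to both types. The two types then have lists of beliefs that induce the same payoffs (1). For large $k$, Lemma 1(ii) puts a common lexicographic best reply in $S_i^\infty(t)\cap S_i^\infty(t')$.

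Now take a mechanism that implements $f$ within $\varepsilon$. By (ii), $t\sim_it'$ implies $\|f(t,\theta_{-i})-f(t',\theta_{-i})\|\le2\varepsilon$. Next fix $\theta$, a type $t\in\Theta_i$, and messages $m_j\in S_j^\infty(\theta_j)$ for $j\neq i$. By Remark 1, some $m_i\in S_i^\infty(\theta_i)$ is a best reply to $(\theta_{-i},m_{-i})$. It is at least as good for $\theta_i$ as any message in $S_i^\infty(t)$. Letting $\varepsilon\to0$ yields both conditions. ∎

By Lemma 1(i), iteratively admissible messages also survive iterated strict dominance. Thus cautiously inseparable types are indistinguishable in BM's sense, and robust measurability implies cautious measurability.

## 4. Implementation with excludable goods

### 4.1 The characterization

**Definition 4.** The environment is **excludable** if $X\subseteq\prod_iX_i$, agent $i$'s utility depends on the outcome only through $x_i$, and each $X_i$ contains an element $0_i$ such that:

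- $x\in X$ implies $(x_i,0_{-i})\in X$ for every $i$;
- some lottery $z_i$ is strictly better for $i$ than $0_i$ at every state.

We take $X_i$ to be the projection of $X$, normalize $u_i(0_i,\theta)=0$, and regard $U_i(\theta)$ as a vector in $\mathbb R^{X_i}$. An agent who receives $0_i$ is **excluded**. A function $f$ is **individually rational** if $u_i(f(\theta),\theta)\ge0$ for all $i$ and $\theta$. This is automatic if exclusion is the worst outcome, for instance if it carries a large fine.

**Theorem 1.** *Fix an excludable environment and a social choice function $f$.*

*(i) $f$ is virtually implementable if and only if it is EPIC and cautiously measurable.*

*(ii) If $f$ is individually rational, it is exactly implementable if and only if it is EPIC and cautiously measurable. At most $K+7$ rounds of elimination are needed.*

Proposition 1 gives necessity. For sufficiency we build a questionnaire. Its first questions make every set $\uparrow\theta_{-i}$ certifiable. Choices contingent on these certificates then reveal the agents' types through answers that do not affect their own allocations. Finally, those answers discipline the reports that do.

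### 4.2 The mechanism

Fix an EPIC and cautiously measurable $f$, and let $N:=K+6$. Let $[t]$ be the class of types $t'\in\Theta_i$ with $f(t',\cdot)=f(t,\cdot)$, and let $R_i$ be the set of these classes. We regard $f$ as a function on $\prod_iR_i$, and write $f_i$ for its marginal on $X_i$.

A **bet** for $i$ is a vector $b\in\mathbb R^{X_i}$. It is worth $b\cdot U_i(\theta)$ at state $\theta$. A number $c$ stands for the bet $cz_i$, which is worth $c$ at every state.

Agent $i$ answers finitely many questions. Each question has finitely many **stakes**. A stake specifies a bet as a function of her answer to that question and of the other agents' answers. It pays zero unless stated otherwise. In addition, agent $i+1$ sends a **label**, which names one of the stakes of agent $i$. Only the named stake can be paid.

The questions of agent $i$ are as follows.

**Clock.** She announces $\kappa_i\in\{0,\dots,N\}$. The only stake pays $1$ if $\kappa_i=\min\{\kappa_{i+1}+1,N\}$.

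**Mode.** She is *active* or *silent*. The only stake pays an active agent $1$ if $\kappa_{i+1}<N$, and $-1$ if $\kappa_{i+1}=N$.

**Certificates.** There is a question $(l,t)$ for each $l\in\{1,\dots,K\}$ and $t\in\Theta_i$. One of its answers is *claim*. Let $E^l(t_{-i})$ be the event that every $j\ne i$ claims at her question $(l,t_j)$. The event $E^0(t_{-i})$ always holds.

For each $t'$ such that $t\not\preceq_i^lt'$, choose a profile $\theta_{-i}^{t'}$ and a vector
$$w^{t'}\in P_i(t,\uparrow^{l-1}\theta_{-i}^{t'})\setminus P_i(t',\uparrow^{l-1}\theta_{-i}^{t'}).$$
The remaining answers are the triples $(t',x,s)$, with $t'$ as above, $x\in X_i$ and $s\in\{-1,1\}$. There is one stake for each such $t'$. On $E^{l-1}(\theta_{-i}^{t'})$, it pays answer $(t',x,s)$ the bet $s(\mathbf 1_x-w^{t'}(x))$, where $\mathbf 1_x$ is the unit vector of $x$. A further *protective* stake pays $1$ to *claim* if $\kappa_{i+1}\le l-2$.

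**Duels.** Consider an unordered pair $\{t,t'\}$ with $t\not\sim_it'$. For some $\theta_{-i}^*$, the sets $P_i(t,\uparrow\theta_{-i}^*)$ and $P_i(t',\uparrow\theta_{-i}^*)$ are disjoint. Convex sets with disjoint relative interiors can be separated by a hyperplane that does not contain both (Rockafellar 1970, Theorem 11.3). After subtracting a constant bet, and exchanging the names of $t$ and $t'$ if necessary, we obtain $b$ such that
$$b\cdot U_i(t,\theta_{-i})\ \ge\ 0\ \ge\ b\cdot U_i(t',\theta_{-i})\quad\text{for all }\theta_{-i}\in\uparrow\theta_{-i}^*,\tag{2}$$
and the first inequality is strict for some such $\theta_{-i}$.

A *duel with date $d$* has the answers $t$ and $t'$. Its first stake pays $b$ to answer $t$ on $E^K(\theta_{-i}^*)$. Its second stake pays $1$ to answer $t'$ if $\kappa_{i+1}\le d$. Every such pair has a duel in a first series, with date $K$, and in a second series, with date $K+4$.

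A type *wins* a series if it is the answer to every duel of that series in which it takes part. Two winners must be cautiously inseparable, so they belong to the same class. Let $r_i$ and $r_i'$ be the classes of the winners of the first and second series. Use a fixed class when there is no winner.

**Shortlist.** She announces a non-empty set $O_i\subseteq R_i$. The first stake pays the average of $f_i(c,r_{-i})$ over $c\in O_i$. The second pays $|O_i|$ if $\kappa_{i+1}\le K+2$. Her **effective report** $e_i$ is $r_i'$ if $r_i'\in O_i$. Otherwise it is the first element of $O_i$ in a fixed order.

It remains to specify the outcomes. Since $0_i$ has utility zero, we may adjust that coordinate of every bet so that its coordinates sum to zero. Let $\bar y_i$ be uniform on $X_i$. Choose $\varepsilon>0$ so that $\bar y_i+\varepsilon b$ is a lottery for all the finitely many bets $b$ in use.

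- **Allocation rule**, used if everybody is silent. If $e_j=r_j$ for all $j$, the outcome is $f(e)$. If exactly one agent $i$ has $e_i\ne r_i$, she receives $f_i(e_i,r_{-i})$ and the others are excluded. Otherwise everybody is excluded.
- **Test rule**, used if somebody is active. Draw an agent $i$ uniformly. If $i+1$ is active, $i$ receives $\bar y_i+\varepsilon b$, where $b$ is the bet specified by the stake that $i+1$ names. If $i+1$ is silent, $i$ is excluded. In both cases all other agents are excluded.

All these outcomes are feasible. Agent $i$'s payoff is
$$\begin{cases}\frac1n(\bar y_i+\varepsilon b)\cdot U_i(\theta)&\text{if }i+1\text{ is active},\\[2pt]u_i(f(e_i,r_{-i}),\theta)&\text{if all are silent and }e_{-i}=r_{-i},\\[2pt]0&\text{otherwise.}\end{cases}\tag{3}$$
We call the second line the *allocation payoff*.

Two features of (3) drive the proof. An agent's label does not affect her own payoff, so each $S_i^k(\theta_i)$ is closed under changes of label. Also, her answers to the clock, the certificates and the first series affect her payoff only through their own stakes.

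### 4.3 Proof of the characterization

We first determine which clock readings and claims survive.

**Lemma 3.** *For all $k\le N$, $i$ and $\theta_i$:*

*(a) the clock answers that occur in $S_i^k(\theta_i)$ are exactly $k,\dots,N$;*

*(b) a claim at $(l,t)$ occurs in $S_i^k(\theta_i)$ if and only if $k<l$ or $t\preceq_i^l\theta_i$;*

*(c) each clock answer or claim that occurs in $S_i^k(\theta_i)$ occurs in an active message of this set.*

The proof is in Appendix B. The lemma has the following implications for $K\le k\le N$.

On $S_{-i}^k$ we have $\kappa_{i+1}\ge k$. For every stake of $i$ and every $\theta_{-i}$, the set $S_{-i}^k$ contains a point with these types at which $i+1$ is active, names that stake, and announces $k$. Finally, consider the points at which $i+1$ is active and names a given stake, and $E^K(\theta_{-i}^*)$ holds. Their type profiles are exactly those in $\uparrow\theta_{-i}^*$.

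**Proof of Theorem 1.** We begin with (ii). Each step uses Remark 1 and keeps the rest of the message fixed.

*Step 1: the first series.* Consider a duel between $t$ and $t'$ with date $d=K$.

On $S_{-i}^d$, type $t'$ weakly prefers answer $t'$ under the first stake, by (2). She strictly prefers it under the second stake at some point. Hence she answers $t'$ in $S_i^{d+1}(t')$.

On $S_{-i}^{d+1}$, the second stake pays nothing. By (2), answer $t$ weakly dominates answer $t'$ for type $t$. Hence she answers $t$ in $S_i^{d+2}(t)$.

So the true type wins the series, and $r_i=[\theta_i]$ throughout $S_i^{K+2}(\theta_i)$.

*Step 2: the shortlist.* Let
$$O^*:=\{c\in R_i:u_i(f(c,\theta_{-i}),\theta)=u_i(f(\theta),\theta)\text{ for all }\theta_{-i}\},$$
which contains $[\theta_i]$. On $S_{-i}^{K+2}$, the reports $r_{-i}$ are truthful. By EPIC, replacing any $O_i$ with $O^*$ weakly increases both the allocation payoff and the payoff from the first stake.

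If $O_i\subsetneq O^*$, the replacement also weakly increases the payoff from the second stake, strictly at some point of $S_{-i}^{K+2}$. Such shortlists are absent from $S_i^{K+3}(\theta_i)$.

On $S_{-i}^{K+3}$, the second stake pays nothing. If $O_i\not\subseteq O^*$, the replacement strictly increases the payoff from the first stake at some point. Therefore $O_i=O^*$ throughout $S_i^{K+4}(\theta_i)$.

*Step 3: the second series.* Given $O_i=O^*$, every answer to the second series yields an effective report in $O^*$. So these answers do not affect the allocation payoff on $S_{-i}^{K+4}$. The argument of Step 1 applies with $d=K+4$, and gives $r_i'=[\theta_i]$ throughout $S_i^N(\theta_i)$. Since $[\theta_i]\in O^*$, we obtain $e_i=r_i=[\theta_i]$.

*Step 4: the mode.* Take an active message in $S_i^N(\theta_i)$ and make it silent. On $S_{-i}^N$ we have $\kappa_{i+1}=N$.

If $i+1$ is active, the change matters only when she names the mode stake. It is then strictly beneficial, and this case occurs in $S_{-i}^N$. If all other agents are silent, the payoff changes from $0$ to $u_i(f(\theta),\theta)\ge0$. In the remaining case the payoff stays at $0$.

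Hence every message in $S_i^{N+1}(\theta_i)$ is silent, and every profile in $S^{N+1}(\theta)$ yields $f(\theta)$. This proves (ii).

For (i), delete the mode question and treat everybody as active. Apply the test rule with probability $\eta>0$ and the allocation rule with probability $1-\eta$. Each agent's payoff is now a weighted sum of her payoffs under the two rules. Lemma 3 and Steps 1–3 remain valid, and they do not use individual rationality. Every surviving profile yields $f(\theta)$ with probability at least $1-\eta$. ∎

### 4.4 Consequences

Apply the construction to the function that always excludes everybody. By Step 1, types that are not cautiously inseparable give opposite answers to their duel. Together with Proposition 1, this yields the counterpart of BM's theorem on strategic distinguishability.

**Corollary 1.** *In an excludable environment, two types of an agent have a common iteratively admissible message in every mechanism if and only if they are cautiously inseparable. A single mechanism separates all other pairs.*

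In the leading applications, cautious measurability imposes no restriction.

**Corollary 2.** *Suppose that, for every $i$ and all distinct $t,t'\in\Theta_i$,*

*(a) $P_i(t,\Theta_{-i})\ne P_i(t',\Theta_{-i})$, and*

*(b) $U_i(t,\theta_{-i})\ne U_i(t',\theta_{-i})$ for all $\theta_{-i}$.*

*Then every function is cautiously measurable. Conditions (a) and (b) hold for $i$ if $U_i$ is injective. They also hold if the worth of some bet is strictly increasing in $\theta_i$, in an order independent of $\theta_{-i}$.*

**Proof.** By (a), each mimicry order is antisymmetric. Choose a maximal type $\theta_j$ for every $j\ne i$. Then $\uparrow\theta_{-i}=\{\theta_{-i}\}$, and (b) shows that $\sim_i$ is equality.

Both sufficient conditions clearly imply (b). If (a) fails, the two polytopes coincide. They then share a vertex, so $U_i$ is not injective. They also give every bet the same maximum worth, which excludes strict monotonicity. ∎

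**Corollary 3.** *Consider a single object, quasi-linear utilities and finite ordered type sets. Let the valuations $v_i(\theta)\ge0$ be strictly increasing in $\theta_i$. Assume single crossing: $v_i-v_j$ is non-decreasing in $\theta_i$ for all $j\neq i$. Then the efficient allocation, with generalized Vickrey payments, is exactly implementable in eight rounds.*

**Proof.** Give the object to the bidder with the highest valuation, breaking ties by index. By single crossing, a winner still wins when her type increases. Charge her $v_i(t^*,\theta_{-i})$, where $t^*$ is her lowest winning type. This rule is EPIC and individually rational.

Let $X$ allow these payments, zero, and a subsidy of one unit, with $0_i$ meaning no object and no payment. The environment is excludable. Both the smallest and the largest valuation of a type strictly increase with the type. So no type's interval contains another's, and $K\le1$. Apply Corollary 2 and Theorem 1(ii). ∎

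Corollary 3 covers the example in the Introduction for every $\gamma\in[0,1]$, including pure common values.

## 5. Implementation with externalities

We now drop excludability. Let $A$ be a finite set of alternatives. An outcome is a pair $(y,p)\in\Delta(A)\times\mathbb R^I$, and agent $i$ obtains $v_i(y,\theta)+p_i$, where $v_i$ is linear in $y$. Definitions 1 and 2, Lemma 1, and the proof that EPIC is necessary apply without change.

Say that **types are ordered** if, for every $i$, there are a linear order on $\Theta_i$ and lotteries $y_i^+,y_i^-$ such that
$$d_i(\theta):=v_i(y_i^+,\theta)-v_i(y_i^-,\theta)$$
is strictly increasing in $\theta_i$. This restricts neither the dependence on $\theta_{-i}$ nor preferences over other alternatives.

**Theorem 2.** *Suppose that types are ordered.*

*(i) Every strictly EPIC function is exactly implementable in four rounds.*

*(ii) A function is virtually implementable if and only if it is EPIC.*

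**Proof.** List the types of $i$ as $t_1<\dots<t_q$, and define
$$y_i(t_k):=\tfrac kqy_i^++\big(1-\tfrac kq\big)y_i^-,\qquad p_i(t_k,\theta_{-i}):=-\frac1q\sum_{l<k}\frac{d_i(t_l,\theta_{-i})+d_i(t_{l+1},\theta_{-i})}2.$$
At state $\theta$, moving the report $t$ from $t_l$ to $t_{l+1}$ strictly increases $v_i(y_i(t),\theta)+p_i(t,\theta_{-i})$ if $\theta_i\ge t_{l+1}$. It strictly decreases this payoff otherwise. So $t=\theta_i$ is the unique maximizer, and
$$\bar f(\theta):=\Big(\tfrac1n\sum_jy_j(\theta_j),\ \big(\tfrac1np_i(\theta)\big)_{i\in I}\Big)$$
is strictly EPIC. If $f$ is EPIC, then $(1-\alpha)f+\alpha\bar f$ is strictly EPIC for every $\alpha\in(0,1)$. Hence (ii) follows from (i).

For (i), fix a strictly EPIC $f$. Let $\bar\theta_i$ be the highest type of $i$. Choose $\pi_i$ with
$$\max_{\theta_{-i}}d_i(\bar\theta_i,\theta_{-i})>\pi_i>d_i(\theta)\quad\text{whenever }\theta_i\ne\bar\theta_i.$$
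A message of $i$ consists of a digit $\kappa_i\in\{0,1\}$, a status (*silent*, *active* or *claim*), two reports $r_i,e_i\in\Theta_i$, and a decision whether to raise a *flag*. The outcome is as follows.

1. If all are silent and no flag is raised, the outcome is $f(e)$.
2. If all are silent and some flag is raised, the alternative is $\frac1n\sum_jy_j(e_j)$, and $i$ receives $p_i(e_i,r_{-i})/n$. If her own flag is raised, she also receives $G$ when $e_{-i}\ne r_{-i}$, and pays $D+1$ otherwise.
3. If somebody is not silent, the alternative is $\frac1n\sum_j[(1-\varepsilon)y_j'+\varepsilon y_j'']$. Here $y_j'=y_j^+$ if $j$ claims, and $y_j''=y_j(r_j)$ if all agents other than $j$ claim. In the remaining cases these lotteries equal $y_j^-$. Agent $i$ pays $(1-\varepsilon)\pi_i/n$ if she claims. She receives $\varepsilon p_i(r_i,\bar\theta_{-i})/n$ if all others claim.

In every case, $i$ also receives $\kappa_i$. If she is not silent, she receives $B$ when $\kappa_{i+1}=0$, and pays $B$ otherwise.

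Choose the constants as follows. Let $\delta>0$ be a lower bound on the loss from a unilateral misreport in $f$ and in $\bar f$. Let $D$ bound all payoff differences across cases 1 and 2, before the flag payments and the payment $\kappa_i$. Choose $\eta\in(0,1)$ with $(1-\eta)\delta>\eta(2D+1)$, and then $G>D/\eta$. Take $\varepsilon>0$ small, as specified below. Finally, let $B$ exceed all payoff differences arising from the other terms.

*Round 1.* The digit $0$ is strictly dominated. Changing status from *active* to *claim* changes $i$'s payoff by $(d_i(\theta)-\pi_i)/n+O(\varepsilon)$, uniformly over messages. For small $\varepsilon$, claims are therefore strictly dominated for all types other than $\bar\theta_i$.

Consider $\bar\theta_i$ and a point with $\kappa_{i+1}=0$ at which $\theta_{-i}$ maximizes $d_i(\bar\theta_i,\cdot)$. For small $\varepsilon$, every best reply to this point is a claim. By Remark 1, a claim survives for $\bar\theta_i$.

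*Round 2.* Now $\kappa_{i+1}=1$, so all non-silent messages are strictly dominated. The report $r_i$ affects $i$'s payoff only when all others claim. This event occurs in $S_{-i}^1$, and it implies $\theta_{-i}=\bar\theta_{-i}$. On this event, $r_i=\theta_i$ is uniquely optimal. Thus every message in $S_i^2(\theta_i)$ is silent and has $r_i=\theta_i$.

*Round 3.* Take a surviving message with $e_i\ne\theta_i$. If its flag is raised, correcting $e_i$ gains at least $\delta$.

If its flag is not raised, correct $e_i$ and raise the flag with probability $\eta$. When $e_{-i}=\theta_{-i}$, the gain is at least $(1-\eta)\delta-\eta(2D+1)>0$. Otherwise the gain is at least $\eta G-D>0$. Hence $e_i=\theta_i$ throughout $S_i^3(\theta_i)$.

*Round 4.* Now $e_{-i}=r_{-i}$, so lowering a flag gains at least $(D+1)-D>0$. Every profile in $S^4(\theta)$ falls under case 1 and yields $f(\theta)$. ∎

## 6. Discussion

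### 6.1 Comparison with forward induction

A *dynamic mechanism* is a finite extensive form with perfect recall and no chance moves, whose terminal nodes carry lotteries over $X$. Strong rationalizability (Battigalli and Siniscalchi 2003) describes forward-induction reasoning in such mechanisms; Appendix C recalls the definition. Virtual implementation under this concept is defined as in Definition 2.

**Proposition 2.** *Suppose that dynamic mechanisms virtually implement $f$ in strongly rationalizable strategies. Then $f$ is EPIC. Moreover, $f(t,\cdot)=f(t',\cdot)$ whenever the closures of $P_i(t,\uparrow\theta_{-i})$ and $P_i(t',\uparrow\theta_{-i})$ intersect for every $\theta_{-i}$. In particular, $f$ is cautiously measurable.*

The proof is in Appendix C. In an excludable environment, Theorem 1 therefore applies to every such $f$. The converse fails.

**Example 2.** Two agents have types in $\{0,1\}$. Agent 1 values an object at $1+\theta_1+\theta_2$, and agent 2 has a constant valuation. Sell the object to agent 1 at price $2$ if and only if $\theta_1=1$. A posted price implements this rule in one round of weak dominance.

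The types of agent 2 mimic each other, so the relevant intervals of agent 1 are $(1,2)$ and $(2,3)$. Their closures intersect. By Proposition 2, the rule is not virtually implementable in strongly rationalizable strategies. ◆

### 6.2 Scope of the results

Our type sets are finite, as in BM's general model. Corollary 3 uses an indirect mechanism, so it is consistent with the negative example of Chung and Ely (2001) for the generalized Vickrey auction.

The proofs use the standard order of elimination, in which all weakly dominated messages are removed at each round. We make no claim about other orders. Both mechanisms use lotteries at message profiles that are eventually eliminated. At such profiles, the mechanism of Theorem 2 also uses large, unbalanced transfers.

Two questions remain open. We have no necessary and sufficient condition for environments with externalities in which types are not ordered. For strong rationalizability, Proposition 2 gives only necessary conditions.

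## Appendix A. Proofs for Sections 2 and 3

**Proof of Lemma 1.** Let $B^0:=M_i$, and let $B^{k+1}$ be the set of messages that satisfy the condition in (i).

Fix a lexicographic best reply to $(\nu,\mu^k,\dots,\mu^0)$ and an index $h\le k$. Since $M_i$ is finite, this message is a best reply to the normalization of
$$\nu+\varepsilon\mu^k+\dots+\varepsilon^{k-h+1}\mu^h$$
for all small $\varepsilon>0$ (cf. Blume, Brandenburger and Dekel 1991, Proposition 1). The supports are nested, so this belief has support $S_{-i}^h$. Thus the message belongs to $B^{k+1}$. In particular, $B^{k+1}$ contains a best reply to every belief concentrated on $S_{-i}^k$.

It remains to show by induction that $B^k=S_i^k(\theta_i)$. This is clear for $k=0$; assume it for $k$. A message in $B^{k+1}$ lies in $B^k$ and is a best reply to a belief with support $S_{-i}^k$. Hence it lies in $S_i^{k+1}(\theta_i)$.

Conversely, let $m_i\in S_i^{k+1}(\theta_i)$. In a finite decision problem, an action that no mixture weakly dominates is optimal under some full-support belief (Pearce 1984, Lemma 4). So $m_i$ is optimal within $B^k$ for some $\mu$ with support $S_{-i}^k$. By the previous observation, or trivially if $k=0$, the set $B^k$ contains a best reply to $\mu$ in $M_i$. Therefore $m_i$ is such a best reply, and $m_i\in B^{k+1}$. ∎

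**Proof of Lemma 2.** The sets $\uparrow^l\theta_{-i}$, for $\theta_{-i}\in\Psi$, cover $\Psi$ and are contained in it. Given a full-support probability on $\Psi$, split the mass of each point equally among the covering sets that contain it. This shows that $P_i(t,\Psi)$ consists of the vectors
$$\sum_{\theta_{-i}\in\Psi}\alpha(\theta_{-i})w(\theta_{-i}),\qquad w(\theta_{-i})\in P_i(t,\uparrow^l\theta_{-i}),$$
where $\alpha$ is a strictly positive probability. Both (i) and (ii) follow.

The last statement is trivial for $l=0$. If each $\preceq_j^l$ is contained in $\preceq_j^{l-1}$, every set $\uparrow^{l-1}\theta_{-i}$ is an $l$-upper set. By (i), $t\preceq_i^{l+1}t'$ then implies $t\preceq_i^lt'$. ∎

## Appendix B. Proof for Section 4

**Proof of Lemma 3.** The statement holds for $k=0$. Suppose that it holds up to some $k<N$.

Fix a type $\theta_i$ and a clock or certificate question. Call an answer *justified* if, for each $h\le k$, it maximizes the expected payoff from that question's stakes under some belief $\mu^h$ with support $S_{-i}^h$. By (3) and Lemma 1(i), every answer that occurs in $S_i^{k+1}(\theta_i)$ is justified.

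Conversely, fix a justified answer and the corresponding beliefs. By the induction hypothesis, $S_{-i}^k$ contains a point at which $i+1$ is active, names the mode stake, and announces $k<N$. Let $\nu$ be the point mass there. Every lexicographic best reply to $(\nu,\mu^k,\dots,\mu^0)$ is active.

Take one such reply and substitute the justified answer into it. This leaves the payoff under $\nu$ unchanged and weakly increases the payoff under every $\mu^h$. By Lemma 1(ii), the resulting active message lies in $S_i^{k+1}(\theta_i)$. In the variant without a mode question, take $\nu=\mu^k$ instead.

This proves (c) at level $k+1$. For (a) and (b), we need only identify the justified answers.

*The clock.* At the points of $S_{-i}^h$ where the clock stake is paid, $\kappa_{i+1}$ takes exactly the values $h,\dots,N$. The answers that are optimal for some full-support belief are therefore $h+1,\dots,N$. Intersecting over $h\le k$ gives (a).

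*A certificate $(l,t)$.* First let $h\le l-2$. Then $S_{-i}^h$ contains a point at which the protective stake pays $1$. For every type, *claim* is optimal under a full-support belief sufficiently concentrated on that point.

Next let $h\ge l-1$, so that the protective stake pays nothing. For each $t'$ with $t\not\preceq_i^lt'$, let $F_{t'}\subseteq S_{-i}^h$ be the event that $i+1$ is active, names the stake for $t'$, and $E^{l-1}(\theta_{-i}^{t'})$ holds. These events are pairwise disjoint because their labels differ. By the induction hypothesis, the projection of $F_{t'}$ on $\Theta_{-i}$ is exactly $\uparrow^{l-1}\theta_{-i}^{t'}$.

The answer *claim* earns zero. Under a full-support belief $\mu$, answer $(t',x,s)$ earns a positive multiple of
$$s\,\big(\mathbb E_\mu[u_i(x,\theta)\mid F_{t'}]-w^{t'}(x)\big).$$
Thus *claim* is optimal if and only if $\mathbb E_\mu[U_i(\theta)\mid F_{t'}]=w^{t'}$ for every $t'$. The conditional beliefs on the disjoint events can be chosen separately. So such a $\mu$ exists if and only if
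$$w^{t'}\in P_i(\theta_i,\uparrow^{l-1}\theta_{-i}^{t'})\quad\text{for every }t'\text{ with }t\not\preceq_i^lt'.$$
If $t\preceq_i^l\theta_i$, this holds by the definition of the order. Otherwise it fails at $t'=\theta_i$.

Hence *claim* is justified if and only if $k\le l-2$ or $t\preceq_i^l\theta_i$. This is (b) at level $k+1$. ∎

## Appendix C. Proof for Section 6

Let $M_i$ now be the set of strategies of $i$. Count the root among her information sets. For an information set $H$, let $\Omega(H)$ consist of the pairs $(\theta_{-i},m_{-i})$ such that $m_{-i}$ allows $H$.

A *conditional belief system* assigns to each $H$ a probability $\mu(\cdot\mid H)$ on $\Omega(H)$. It satisfies Bayes' rule, where applicable, whenever $\Omega(H')\subseteq\Omega(H)$. It *strongly believes* an event $E$ if $\mu(E\mid H)=1$ whenever $E$ meets $\Omega(H)$. A strategy is a *sequential best reply* if, at every $H$ that it allows, it is optimal among the strategies that allow $H$. Every conditional belief system has a sequential best reply.

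Let $Q_i^0(\theta_i):=M_i$. Let $Q_i^{k+1}(\theta_i)$ consist of the sequential best replies of $\theta_i$ to systems that strongly believe $Q_{-i}^0,\dots,Q_{-i}^k$, where $Q_{-i}^h$ is defined as in Definition 1. These sets are non-empty and decreasing. Their limit is the set of strongly rationalizable strategies. Our normalization of utilities is harmless here: reweighting beliefs undoes it and preserves both Bayes' rule and strong belief.

**Proof of Proposition 2.** Choose $k$ at which the procedure has stopped. Given a point of $Q_{-i}^k$, list its point mass followed by the uniform distributions on $Q_{-i}^k,\dots,Q_{-i}^0$. At each $H$, condition the first measure that gives $\Omega(H)$ positive probability. The resulting system strongly believes every $Q_{-i}^h$. Its sequential best replies are optimal against the given point. EPIC now follows as in Proposition 1.

Next consider a kernel $\rho$ that sends each $\theta_{-i}$ to a probability on $\uparrow\theta_{-i}$. Transform a system $\mu$ by redrawing $\theta_{-i}$ according to $\rho$, leaving strategies unchanged. Since each $\Omega(H)$ restricts only strategies, the result $\mu^\rho$ is a conditional belief system. The transformation also preserves strong belief in any event that is closed under raising types in the mimicry order.

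If $t\preceq_it'$, then $U_i(t,\theta_{-i})$ lies in the closure of $P_i(t',\uparrow\theta_{-i})$ for every $\theta_{-i}$. So, for a suitable $\rho$, type $t'$ has the same conditional payoffs under $\mu^\rho$ as type $t$ has under $\mu$. Induction on $h$ gives $Q_i^h(t)\subseteq Q_i^h(t')$. Every $Q_{-i}^h$ is therefore closed under raising types.

Finally, let $t$ and $t'$ satisfy the closure condition of the proposition. Choose kernels $\rho$ and $\rho'$ such that, for each $\theta_{-i}$, the mean of $U_i(t,\cdot)$ under $\rho$ equals the mean of $U_i(t',\cdot)$ under $\rho'$. Take any $\mu$ that strongly believes all the sets $Q_{-i}^h$. Type $t$ under $\mu^\rho$ and type $t'$ under $\mu^{\rho'}$ have the same conditional payoffs. A common sequential best reply is strongly rationalizable for both types. Virtual implementation then forces $f(t,\cdot)=f(t',\cdot)$. ∎

## References

Abreu, D., and H. Matsushima (1992): "Virtual Implementation in Iteratively Undominated Strategies: Complete Information," *Econometrica*, 60, 993–1008.

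Abreu, D., and H. Matsushima (1994): "Exact Implementation," *Journal of Economic Theory*, 64, 1–19.

Artemov, G., T. Kunimoto, and R. Serrano (2013): "Robust Virtual Implementation: Toward a Reinterpretation of the Wilson Doctrine," *Journal of Economic Theory*, 148, 424–447.

Battigalli, P., and E. Catonini (2025): "Monotonicity and Robust Implementation Under Forward-Induction Reasoning," IGIER Working Paper 711.

Battigalli, P., and M. Siniscalchi (2003): "Rationalization and Incomplete Information," *Advances in Theoretical Economics*, 3.

Ben-Porath, E., and E. Dekel (1992): "Signaling Future Actions and the Potential for Sacrifice," *Journal of Economic Theory*, 57, 36–51.

Bergemann, D., and S. Morris (2007): "Strategic Distinguishability with an Application to Robust Virtual Implementation," Cowles Foundation Discussion Paper 1609.

Bergemann, D., and S. Morris (2009): "Robust Virtual Implementation," *Theoretical Economics*, 4, 45–88.

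Blume, L., A. Brandenburger, and E. Dekel (1991): "Lexicographic Probabilities and Equilibrium Refinements," *Econometrica*, 59, 81–98.

Brandenburger, A., A. Friedenberg, and H.J. Keisler (2008): "Admissibility in Games," *Econometrica*, 76, 307–352.

Catonini, E., and N. De Vito (2023): "Cautious Belief and Iterated Admissibility," arXiv:2305.15330.

Chung, K.-S., and J.C. Ely (2001): "Efficient and Dominance Solvable Auctions with Interdependent Valuations," working paper, Northwestern University.

Crémer, J., and R.P. McLean (1988): "Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions," *Econometrica*, 56, 1247–1257.

Milner, R. (1971): "An Algebraic Definition of Simulation between Programs," *Proceedings of the Second International Joint Conference on Artificial Intelligence*, 481–489.

Müller, C. (2016): "Robust Virtual Implementation under Common Strong Belief in Rationality," *Journal of Economic Theory*, 162, 407–450.

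Ollár, M., and A. Penta (2017): "Full Implementation and Belief Restrictions," *American Economic Review*, 107, 2243–2277.

Pearce, D. (1984): "Rationalizable Strategic Behavior and the Problem of Perfection," *Econometrica*, 52, 1029–1050.

Rockafellar, R.T. (1970): *Convex Analysis*. Princeton: Princeton University Press.

Stahl, D.O. (1995): "Lexicographic Rationalizability and Iterated Admissibility," *Economics Letters*, 47, 155–159.
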